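# A short proof of slow mixing and efficient counting for the antiferromagnetic Potts model on random regular bipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Liu and Yang proved that, at low temperature, the antiferromagnetic $q$-state Potts model on a random regular bipartite graph has exponentially slow Glauber dynamics, and yet its partition function has a deterministic fully polynomial-time approximation scheme (FPTAS). We give a short, elementary proof of both statements under weaker hypotheses. It uses no entropy optimisation, no eigenvalue bound and no cluster expansion. The only result we quote is that the configuration model is simple with probability bounded away from zero.

## 1. Introduction

Fix integers $q\ge3$ and $\Delta\ge4$, and fix $\beta\in(0,\infty]$. Put $p=1-e^{-\beta}$. Let $G$ be a uniformly random $\Delta$-regular bipartite graph with sides $L,R$ of size $n$, and let $V=L\cup R$. "With high probability" (whp) refers to $n\to\infty$.

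A *colouring* is any map $\sigma:V\to[q]$. Its weight is $w(\sigma)=(1-p)^{m(\sigma)}$, where $m(\sigma)$ counts monochromatic edges and $0^0=1$. Put
$$Z=\sum_\sigma w(\sigma),\qquad \mu(\sigma)=w(\sigma)/Z .$$
When $\beta=\infty$, $Z$ counts proper colourings.

The *Glauber dynamics* repeatedly picks a uniformly random vertex and resamples its colour from $\mu$, given all the other colours. Its *mixing time* is the first time at which it is within total variation distance $1/4$ of $\mu$ from every start of positive weight.

**Theorem.**

**(a)** *If $p\Delta\ge 6q\ln(216q)$, then whp the Glauber dynamics has mixing time at least $e^{n/(61q)}$.*

**(b)** *If $p\Delta\ge 9q\ln(q\Delta)$, then there is a deterministic algorithm with the following property. Whp over $G$, for every $\varepsilon\in(0,1)$, it computes in time $\mathrm{poly}(n,1/\varepsilon)$ a number $\widehat Z$ with $(1-\varepsilon)Z\le\widehat Z\le(1+\varepsilon)Z$.*

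The proof is governed by the quantity
$$\eta=e^{-p\Delta/(6q)}.$$
The hypothesis of (a) says that $\eta\le1/(216q)$. The hypothesis of (b) gives $\Delta\ge27$, hence $\ln(q\Delta)>4$, and therefore
$$\Delta\ge36q,\qquad \eta\le(q\Delta)^{-3/2}\le\frac1{6q^2\Delta}\le\frac1{54\Delta}. \tag{1}$$
In particular, the hypothesis of (b) implies that of (a).

### Previous results

Li, Liu and Yang [LLY26] proved exponentially slow mixing and the FPTAS under the condition
$$p\Delta\ge9q\ln(q\Delta/p).$$
Since $p\le1$, the Theorem contains both of their main theorems, as well as their corollary for proper colourings. To my knowledge, theirs is the only earlier proof covering this range.

Before that, Jenssen, Keevash and Perkins [JKP20] gave an FPTAS for proper colourings when $\Delta=\Omega(q^2\ln^2q)$; see also the independent work [LLLM19]. Galanis, Goldberg and Stewart [GGS21] treated general spin systems under a stronger condition on the degree. For even $q$, Galanis, Štefankovič and Vigoda [GŠV15] identified the dominant phases by analysing tree recursions. This yields slow mixing for proper colourings for all even $q<\Delta$. Building on their analysis, Chen, Galanis, Štefankovič and Vigoda [CGŠV22] gave counting algorithms for proper colourings when $q$ is even and $\Delta\ge100q\ln q$. The more recent algorithms of [NP26, GŠ26] concern other models.

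### What is new

The main contribution is the proof. The weaker hypotheses are a by-product. Compared with [LLY26], there are three simplifications.

1. **Concentration near the phases follows from a product formula.** In [LLY26], this step rests on a relative-entropy bound for edge statistics and a delicate entropy inequality for pairs of probability vectors. We record only which colours are *popular* on each side. The first moment is then bounded by a sum that factorises over vertices, and the AM–GM inequality finishes the estimate, for odd and even $q$ alike.

2. **One tail estimate does the work of four.** In [LLY26], three further estimates control the boundary of a phase, the overlap of two phases, and large unions of small defect clusters. We build popularity into the definition of a phase. Different phases are then far apart by definition, and none of these three estimates is needed. Slow mixing needs no expansion property at all.

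3. **The algorithm is a single recursion.** The algorithm in [LLY26] relies on the Kotecký–Preiss theorem [KP86] and the algorithmic cluster expansion [HPR20, JKP20]. Here all weights are nonnegative, so a recursion for ratios of partition functions contracts by a short induction.

We also obtain expansion from the classical union bound (compare [Bas81, CGŠV22]), in place of the eigenvalue theorem of [BDH22] used in [LLY26].

Several ideas are borrowed. Patterns, polymers and the bound on polymer weights come from [JKP20, LLLM19]. Phases are located by a first moment in [GŠV15, LLY26]. The observation that a union of compatible polymers is small appears in [CGŠV22]. The bottleneck argument is standard; see [DFJ02]. The deletion identity for polymer partition functions goes back to [GK71]. Counting by truncating a recursion is due to [Wei06, BG08], and charging expensive steps more depth appears in [LLY12].

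### The configuration model

Give each vertex $\Delta$ half-edges, and match the left half-edges to the right half-edges uniformly at random. Conditioned on being simple, the resulting multigraph is distributed as $G$. For fixed $\Delta$, it is simple with probability bounded away from zero as $n\to\infty$ (see [Jan14]). So it suffices to prove our two whp statements, Proposition 2 and Lemma 3, in this model.

## 2. Almost all the weight is on ordered colourings

A *pattern* is an ordered partition $(A,B)$ of $[q]$ into two nonempty sets. The *defects* of a colouring with respect to $(A,B)$ are the left vertices with a colour in $B$ and the right vertices with a colour in $A$. A colour is *popular* on a side if at least $n/(6q)$ vertices of that side have it.

Fix a parameter $\theta$ with
$$18\eta\le\theta\le\frac1{12q}. \tag{2}$$
Let $\mathcal O_{A,B}$ be the set of colourings such that

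- every colour of $A$ is popular on $L$,
- every colour of $B$ is popular on $R$, and
- there are at most $\theta n$ defects with respect to $(A,B)$.

Call a colouring *ordered* if it lies in some $\mathcal O_{A,B}$, and let $\mathcal D$ be the set of all other colourings. These sets do not depend on the edges of $G$.

**Separation.** *A colouring in $\mathcal O_{A,B}$ has at least $n/(6q)$ defects with respect to every other pattern.*

Indeed, another pattern moves some colour to the opposite side. All vertices of that colour on its original side, where it is popular, become defects.

**Lemma 1.** *Suppose $\sigma$ gives colour $c$ to $\ell_c$ left vertices and $r_c$ right vertices. In the configuration model,*
$$\mathbb E\,w(\sigma)\le(\Delta n+1)^q\exp\Big(-\frac{p\Delta}{n}\sum_c\ell_cr_c\Big).$$

*Proof.* For each left half-edge, write down the colour of the right vertex it is matched to. This gives a uniformly random word with exactly $\Delta r_c$ letters $c$, for each $c$. Equivalently, draw $\Delta n$ independent letters, each equal to $c$ with probability $r_c/n$, and condition on the letter counts being $(\Delta r_c)_c$.

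For independent letters, the expected weight is
$$\prod_c(1-pr_c/n)^{\Delta\ell_c}\le\exp\Big(-\frac{p\Delta}n\sum_c\ell_cr_c\Big).$$
The probability of a count vector $(k_c)_c$ is proportional to $\prod_c(\Delta r_c)^{k_c}/k_c!$, and each factor is largest at $k_c=\Delta r_c$. So we condition on a most likely one of at most $(\Delta n+1)^q$ count vectors. This multiplies the expectation by at most $(\Delta n+1)^q$. ∎

**Proposition 2.** *Under (2), whp $\mu(\mathcal D)\le e^{-\theta n/5}$.*

*Proof.* Let $M=\lfloor q/2\rfloor\lceil q/2\rceil$. Colourings without defects have weight $1$, so $Z\ge M^n$ always. Since $M\ge(q^2-1)/4$ and $q\ge3$,
$$\frac{q^2}4\le\Big(1+\frac1{q^2-1}\Big)M\le\Big(1+\frac3{8q}\Big)M\le\frac98M. \tag{3}$$

The *type* of a colouring is the triple $(A,B,C)$ in which $A$ is the set of colours popular on $L$, $B$ is the set of remaining colours popular on $R$, and $C$ is the set of colours popular on neither side.

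Fix such a triple, with sizes $a,b,j$. For an arbitrary colouring $\sigma$, let $d(\sigma)$ count the left vertices coloured from $B$ and the right vertices coloured from $A$. Let $f(\sigma)$ count the vertices coloured from $C$. Summing over the colour of each vertex separately gives
$$\sum_{\sigma\in[q]^V}x^{d(\sigma)}y^{f(\sigma)}=\big[(a+xb+yj)(b+xa+yj)\big]^n. \tag{4}$$

If $\sigma$ has type $(A,B,C)$, then $\sum_c\ell_cr_c\ge\frac n{6q}\,d(\sigma)$. Lemma 1 therefore gives
$$\mathbb E\,w(\sigma)\le(\Delta n+1)^q\,\eta^{d(\sigma)}.$$
Let $W$ be the sum of $\eta^{d(\sigma)}$ over the colourings $\sigma\in\mathcal D$ of this type. We claim that $W^{1/n}\le Me^{-\theta/4}$.

*Case $j=0$.* Each such $\sigma$ has $d(\sigma)>\theta n$. If $(A,B)$ is a pattern, this is because $\sigma\notin\mathcal O_{A,B}$. Otherwise $A$ or $B$ is empty and $d(\sigma)=n$. Hence $\eta^{d(\sigma)}\le e^{-\theta n}(e\eta)^{d(\sigma)}$. By (4), (3) and (2),
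$$W^{1/n}\le e^{-\theta}(a+e\eta b)(b+e\eta a)\le e^{-\theta}(ab+e\eta q^2)\le Me^{-\theta}\Big(1+\frac{e\theta}4\Big)\le Me^{-\theta/4}.$$

*Case $j\ge1$.* The colours of $C$ are unpopular on both sides, so $f(\sigma)\le jn/(3q)$. Hence $1\le e^{jn/q}e^{-3f(\sigma)}$, and (4) gives
$$W^{1/n}\le e^{j/q}\,(a+\eta b+e^{-3}j)(b+\eta a+e^{-3}j).$$
Since $\eta q\le1/216$ and $2e^{-3}<1/10$, the two brackets sum to at most $q-j+\eta q+j/10\le q-3j/4$. By AM–GM and (3),
$$W^{1/n}\le e^{j/q}\,\frac{q^2}4\Big(1-\frac{3j}{4q}\Big)^2\le\frac{q^2}4e^{-1/(2q)}\le Me^{-1/(8q)}\le Me^{-\theta/4}.$$

This proves the claim. There are at most $3^q$ types, and $Z\ge M^n$, so
$$\mathbb E\,\mu(\mathcal D)\le3^q(\Delta n+1)^qe^{-\theta n/4}.$$
Markov's inequality completes the proof. ∎

## 3. Slow mixing: proof of (a)

Take $\theta=1/(12q)$, which satisfies (2). Suppose that $n$ is large and that $\mu(\mathcal D)\le e^{-n/(60q)}$, as holds whp by Proposition 2.

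By Separation, ordered colourings with different patterns differ at $n/(12q)$ or more vertices. So the sets $\mathcal O_{A,B}$ are disjoint, and the dynamics can leave one of them only by entering $\mathcal D$.

Let $\mathcal O=\mathcal O_{A,B}$ be one of largest measure. Then $\mu(\mathcal O)\ge2^{-q-1}$. Also $\mu(\mathcal O)\le1/2$, because exchanging a colour of $A$ with a colour of $B$ gives a disjoint set of the same measure.

Start the dynamics $(X_t)$ from $\mu$ conditioned on $\mathcal O$. The law of $X_0$ is pointwise at most $2^{q+1}\mu$. By stationarity, so is the law of every $X_s$. For all $t\le e^{n/(61q)}$ it follows that
$$\Pr(X_t\notin\mathcal O)\le\sum_{s=1}^t\Pr(X_s\in\mathcal D)\le t\,2^{q+1}e^{-n/(60q)}<\frac14 .$$
Thus, from some starting state, $X_t\in\mathcal O$ with probability greater than $3/4\ge\mu(\mathcal O)+1/4$. ∎

## 4. Counting: proof of (b)

Take $\theta=1/(3\Delta)$, which satisfies (2) by (1). For $S\subseteq V$, let $N(S)$ be the set of vertices with a neighbour in $S$. It may intersect $S$.

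**Lemma 3.** *Whp, $|N(S)|\ge\Delta|S|/2$ for every $S\subseteq V$ with $|S|\le\theta n$.*

*Proof.* Since $N(S\cap L)$ and $N(S\cap R)$ are disjoint, it suffices to treat sets on one given side. Let $1\le k\le\theta n$, $t=\Delta k/2$ and $z=et/n$. Note that $z\le e/6<1/2$.

If a set of size $k$ violates the bound, then all its $2t$ half-edges are matched into some set of $\lfloor t\rfloor$ vertices. The probability that such a pair of sets exists is at most
$$\Big(\frac{en}k\Big)^k\Big(\frac{en}t\Big)^t\Big(\frac tn\Big)^{2t}=\Big(\frac{e^2\Delta}{2}\,z^{\Delta/2-1}\Big)^k .$$
This is at most $2^{-k}$, since $\Delta\ge108$. For each fixed $k$, it tends to $0$ as $n\to\infty$. So its sum over $k$ tends to $0$. ∎

From now on, $G$ is any graph satisfying the conclusions of Proposition 2 and Lemma 3.

### 4.1 Splitting $Z$ by pattern

Let $H$ be the graph on $V$ that joins vertices at distance $1$ or $2$ in $G$. Its degrees are at most $\Delta^2$. A *polymer* is a nonempty set of at most $\theta n$ vertices that is connected in $H$. A set $S$, possibly empty, is *sparse* if every component of $H[S]$ is a polymer.

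Let $Z_{A,B}$ be the total weight of the colourings whose set of defects with respect to $(A,B)$ is sparse.

The components of a sparse set $S$ have disjoint neighbourhoods in $G$. Applying Lemma 3 to each of them gives $\Delta|S|/2\le2n$. By (1),
$$|S|\le4n/\Delta<n/(6q).$$
By Separation, a colouring in $\mathcal O_{A,B}$ is therefore counted for no pattern other than $(A,B)$. It is counted for $(A,B)$, since it has at most $\theta n$ defects. So the sum over patterns counts every ordered colouring exactly once, and every other colouring at most $2^q$ times. By Proposition 2,
$$\Big|\sum_{(A,B)}Z_{A,B}-Z\Big|\le2^qe^{-\theta n/5}Z. \tag{5}$$

It remains to approximate $Z_{A,B}$ for a fixed pattern.

### 4.2 The weight of a set of defects

Put $P_v=A$ for $v\in L$ and $P_v=B$ for $v\in R$. Let $\omega(S)$ be the total weight of the colourings with defect set exactly $S$, divided by $\prod_v|P_v|=(|A||B|)^n$.

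A monochromatic edge must join a defect to a non-defect. So once the colours on $S$ are fixed, the sum over the other colours factorises:
$$\omega(S)=\frac1{\prod_{v\in S}|P_v|}\ \sum_\tau\ \prod_{u\in N(S)\setminus S}\Big(\frac1{|P_u|}\sum_{c\in P_u}(1-p)^{n_\tau(u,c)}\Big). \tag{6}$$
Here $\tau$ ranges over the colourings of $S$ with $\tau(v)\notin P_v$ for all $v\in S$, and $n_\tau(u,c)$ counts the neighbours of $u$ in $S$ with colour $c$.

Distinct components of $H[S]$ are neither adjacent in $G$ nor have a common neighbour. So (6) shows that $\omega(S)$ is the product of $\omega(\gamma)$ over these components $\gamma$.

Each bracket in (6) is at most $1-p/q$, because $u$ has a neighbour in $S$ and that neighbour's colour lies in $P_u$. For a polymer $\gamma$ of size $k$, Lemma 3 provides at least $(\Delta/2-1)k$ brackets. The hypothesis $p\Delta\ge9q\ln(q\Delta)$ then gives
$$\omega(\gamma)\le q^k\exp\Big(-\frac pq\Big(\frac\Delta2-1\Big)k\Big)\le\big(eq\,(q\Delta)^{-9/2}\big)^k\le(8\Delta^4)^{-k}.$$

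A polymer of size $k$ containing $v$ is the vertex set of a walk in $H$ of length $2k-2$ from $v$: walk around a spanning tree. So there are at most $\Delta^{4k-4}$ such polymers, and we can list them by listing walks. In particular,
$$\sum_{\gamma\ni v,\ |\gamma|=k}\omega(\gamma)\le\Delta^{-4}\,8^{-k}. \tag{7}$$
Here and below, $\gamma$ ranges over polymers.

### 4.3 The recursion

For $U\subseteq V$ and $v\in U$, write $U-v$ for $U\setminus\{v\}$, and define
$$\Xi(U)=\sum_{S\subseteq U\text{ sparse}}\omega(S),\qquad \rho(U,v)=\frac{\Xi(U-v)}{\Xi(U)}\in(0,1].$$
Then $\Xi(\emptyset)=1$ and $Z_{A,B}=(|A||B|)^n\,\Xi(V)$.

Let $\gamma^+$ consist of $\gamma$ and its neighbours in $H$. Splitting according to the component of $S$ that contains $v$, if there is one, gives
$$\Xi(U)=\Xi(U-v)+\sum_{\gamma:\ v\in\gamma\subseteq U}\omega(\gamma)\,\Xi(U\setminus\gamma^+).$$

For each $\gamma$ in this sum, list the vertices of $(U-v)\cap\gamma^+$ as $v_1,\dots,v_s$, where $s\le2\Delta^2|\gamma|$. Put $U_i=U\setminus\{v,v_1,\dots,v_{i-1}\}$. Dividing by $\Xi(U-v)$ and telescoping gives
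$$\rho(U,v)=\Big(1+\sum_{\gamma:\ v\in\gamma\subseteq U}\omega(\gamma)\prod_{i=1}^s\rho(U_i,v_i)\Big)^{-1}. \tag{8}$$

We run this recursion with an integer budget $h\ge0$, charging each polymer its size:
$$\rho_h(U,v)=\Big(1+\sum_{\substack{\gamma:\ v\in\gamma\subseteq U\\ |\gamma|\le h}}\omega(\gamma)\prod_{i=1}^s\rho_{h-|\gamma|}(U_i,v_i)\Big)^{-1}. \tag{9}$$
In particular, $\rho_0=1$.

**Lemma 4.** *The numbers $\rho(U,v)$ and $\rho_h(U,v)$ lie in $[1/2,1]$ and differ by at most $2^{-h}$. The latter can be computed in time $e^{O(h)}\,\mathrm{poly}(n)$.*

*Proof.* All values of $\rho$ and $\rho_h$ lie in $(0,1]$, since the weights are nonnegative. By (7), the sums in (8) and (9) are then at most $1$. So all values lie in $[1/2,1]$.

For the error, use induction on $h$. The terms of a polymer of size $k$ in (8) and (9) differ by at most
$$\omega(\gamma)\cdot2\Delta^2k\cdot2^{k-h}.$$
For $k\le h$, this follows from the induction hypothesis and the inequality $|\prod x_i-\prod y_i|\le\sum|x_i-y_i|$ for numbers in $[0,1]$. For $k>h$, the term is absent from (9) and is at most $\omega(\gamma)$ in (8). This also covers the base case $h=0$.

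The map $x\mapsto1/(1+x)$ is $1$-Lipschitz on $[0,\infty)$. So (7) gives
$$|\rho_h(U,v)-\rho(U,v)|\le\sum_{k\ge1}\Delta^{-4}8^{-k}\cdot2\Delta^2k\cdot2^{k-h}=\frac{8}{9\Delta^2}\,2^{-h}\le2^{-h}. \tag{10}$$

For the running time, there is a constant $K=K(q,\Delta)$ with the following two properties. Listing the polymers of size $k$ in (9) and evaluating their weights by (6) takes $K^k\,\mathrm{poly}(n)$ operations. These polymers cause at most $K^k$ recursive calls, each with budget $h-k$. In units of $\mathrm{poly}(n)$ operations, the cost therefore satisfies
$$T_0=1,\qquad T_h\le\sum_{k=1}^hK^k(1+T_{h-k}).$$
By induction, $T_h\le(3K)^h$. ∎

### 4.4 The algorithm

If $\varepsilon<2^{q+2}e^{-\theta n/5}$, then $q^{2n}$ is polynomial in $1/\varepsilon$, and we compute $Z$ by brute force.

Otherwise, take $h=\lceil\log_2(16n/\varepsilon)\rceil$ and write $V=\{u_1,\dots,u_{2n}\}$. For each pattern, telescoping gives
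$$Z_{A,B}=(|A||B|)^n\prod_{i=1}^{2n}\rho(\{u_1,\dots,u_i\},u_i)^{-1}.$$
Replace $\rho$ by $\rho_h$ in this formula, sum over the patterns, and output the result as $\widehat Z$.

By Lemma 4, this takes time $\mathrm{poly}(n,1/\varepsilon)$, and the logarithm of each product changes by at most $2n\cdot2^{1-h}\le\varepsilon/4$. The relative error in (5) is also at most $\varepsilon/4$. Hence
$$1-\varepsilon\le e^{-\varepsilon/4}\Big(1-\frac\varepsilon4\Big)\le\frac{\widehat Z}{Z}\le e^{\varepsilon/4}\Big(1+\frac\varepsilon4\Big)\le1+\varepsilon .$$
This proves (b). ∎

*Remark on precision.* We have counted arithmetic operations, with $p$ a fixed constant. The slack in (10) allows each use of (9) to be rounded, within $[1/2,1]$, with error $2^{-h-1}$. So $O(\log(n/\varepsilon))$ bits of precision suffice in the recursion.
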